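\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\meta}[2]{\langle #1,#2 \rangle}
\DeclareMathOperator{\arctanh}{arctanh}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
\rule{13cm}{1.5pt} \vspace{.5cm}

{\Large \bf A conserved energy for an overdetermined\\[3mm] eigenvalue problem on the sphere}

\vspace{.3cm} \rule{13cm}{1.5pt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

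\begin{abstract}
Let $\xi$ solve $\Delta\xi+2\xi=0$ in an annulus of $\s^2$, with $\xi=0$ and $\abs{\nabla\xi}$ equal to a positive constant on each boundary curve. The two constants may differ. Espinar and Mar\'in proved that a positive solution with infinitely many maximum points is rotationally symmetric. We give a short proof, which consists in evaluating one conserved integral on two circles. It uses no sign condition, and critical points may replace maximum points. The corresponding characterization of catenoids follows from the same argument.
\end{abstract}

\section{Introduction}

A solution of $\Delta\xi+f(\xi)=0$ that vanishes on the boundary of a domain will rarely have constant normal derivative as well. When it does, one expects the domain to be symmetric. For $f\equiv1$ in Euclidean space, Serrin \cite{Se} confirmed this with moving planes and Weinberger \cite{We} with a $P$-function.

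On the round sphere the case $f(\xi)=2\xi$ is special, because its solutions are the support functions of branched minimal surfaces in $\R^3$. Souam \cite{So1} combined this fact with Nitsche's theorem \cite{Ni} to classify the simply connected domains. We are concerned with domains $\Omega\subset\s^2$ having $k\geq2$ boundary curves $\Gamma_1,\dots,\Gamma_k$, and with the problem
\begin{equation}\label{OEP}
\left\{\begin{array}{ll}
\Delta\xi+2\xi=0 & \text{in } \Omega,\\[1mm]
\xi=0 & \text{along } \partial\Omega,\\[1mm]
\abs{\nabla\xi}=b_i>0 & \text{along } \Gamma_i,\quad i=1,\dots,k,
\end{array}\right.
\end{equation}
where the $b_i$ are constants. As in \cite{EM1}, the boundary is of class $\mathcal C^2$ and $\xi\in\mathcal C^2(\overline\Omega)$. By the regularity theory of Kinderlehrer and Nirenberg \cite{KN}, $\partial\Omega$ is then real analytic and $\xi$ extends analytically across it. We prove the following.

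\begin{quote}
\textbf{Theorem A:} {\it Let $(\Omega,\xi)$ solve \eqref{OEP}, where $\Omega$ is an annulus. If $\xi$ has infinitely many critical points, then $\Omega$ is a rotationally symmetric neighborhood of an equator, and $\xi$ is invariant under the rotations about the axis of that equator.}
\end{quote}

\begin{remark}
For positive solutions with infinitely many maximum points, this is the main theorem of Espinar and Mar\'in \cite[Theorem A]{EM1}. Their version for $k\geq2$ boundary curves, \cite[Theorem 5.1]{EM1}, is Corollary \ref{corMax} below.
\end{remark}

The proof in \cite{EM1} adapts the comparison method of Agostiniani, Borghini and Mazzieri \cite{ABM}. It selects a rotational model, proves a gradient estimate relative to it, deduces curvature and length bounds, and ends with moving planes. A later paper \cite{EM2} treats more general equations. There an extended moving plane method gives rotational or antipodal symmetry, and a comparison argument handles the antipodal case.

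When $b_1=b_2$, Parise and Zhu \cite{PZ} and Souam \cite{So2} have removed the hypothesis on the maximum points. They rely on the recent solution of the critical catenoid conjecture \cite{CG,PZ}, which combines a Steklov eigenvalue estimate with the uniqueness theorem of Fraser and Schoen \cite{FS}. Their statements do not cover $b_1\neq b_2$.

Our argument uses none of these tools. Write the round metric of the annulus as $e^{2\omega}(ds^2+dt^2)$, with $t$ of period $2\pi$. The energy
\[
E=\int_0^{2\pi}\left(e^{2\omega}+\omega_s^2-\omega_t^2\right)dt
\]
is independent of $s$. The critical points fill a circle $s=s_0$, and there Wirtinger's inequality gives $E\geq2\pi$. A boundary curve is convex, and there a Riccati inequality gives $E\leq2\pi-\frac23\int\omega_t^2\,dt$. Hence $\omega_t=0$ on that curve, which forces it to be a circle.

The argument applies directly to minimal annuli. We say that a compact minimal surface, smooth up to its boundary, has \emph{free boundaries} if each boundary curve lies on some sphere centered at the origin and the surface is orthogonal to that sphere along it. The next two statements contain Theorem B and Corollary C of \cite{EM1}.

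\begin{quote}
\textbf{Theorem B:} {\it Let $\Sigma\subset\R^3$ be an immersed non-planar minimal annulus with free boundaries, at least one of which is embedded. If its support function has infinitely many critical points, then $\Sigma$ is a piece of a catenoid whose axis contains the origin.}
\end{quote}

\begin{quote}
\textbf{Corollary C:} {\it If, in addition, both boundary curves lie on the unit sphere, then $\Sigma$ is the critical catenoid.}
\end{quote}

\begin{remark}
Non-planarity only rules out the flat ring between two concentric circles. In \cite{EM1} this ring is ruled out by the convention that $\Sigma$ meets the spheres from the inside.
\end{remark}

\begin{remark}
The ingredients have earlier sources. The use of the Hopf differential follows \cite{Ni,So1}, and the boundary problem for $\omega$ appears in the work of Lee and Yeon \cite{LY}. The constancy of $E$ is a Pohozaev identity. The bound on the boundary is a form of R.~Schwartz's inequality for convex projective curves (see \cite{Sc} and the discussion in \cite{Ta}). Our proof of it, which pairs a curve with its dual, follows an idea of Hildebrand \cite{Hi}. What appears to be new is the comparison of the two bounds for $E$. All of these steps are proved in full below.
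\end{remark}

\subsection{Organization of the paper}

Section \ref{sec2} lists the rotational solutions. Section \ref{sec3} transfers the problem to a flat cylinder and introduces $E$, and Section \ref{sec4} bounds $E$ from both sides. Theorem A is deduced in Section \ref{sec5}, and Theorem B and Corollary C in Section \ref{sec6}.

\section{The model solutions}\label{sec2}

Let $r\in(-1,1)$ be the height on $\s^2$. For a function of $r$, the equation becomes $((1-r^2)\xi')'+2\xi=0$, whose general solution is
\begin{equation}\label{model}
\xi(r)=\alpha\,(1-r\arctanh r)+\beta r .
\end{equation}
If $\xi\not\equiv0$ has two zeros, then $\alpha\neq0$ and the zeros are the roots of
\begin{equation}\label{zeros}
\arctanh r-\frac1r=\frac{\beta}{\alpha}.
\end{equation}
The left side increases from $-\infty$ to $+\infty$ on each of $(-1,0)$ and $(0,1)$. So there are exactly two roots $r_-<0<r_+$, and the band $\{r_-<r<r_+\}$ contains the equator. We call this band, together with $\xi$, a \emph{model solution}.

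\section{Conformal coordinates}\label{sec3}

Let $\A=[0,a]\times(\R/2\pi\mathbb Z)$, with coordinates $(s,t)$, and let $\gamma_s$ be the circle on which the first coordinate equals $s$.

\begin{definition}
A \emph{cylindrical solution} consists of a conformal immersion $N:\A\to\s^2$ and a function $\xi:\A\to\R$, both smooth up to the boundary, such that, for the induced metric $g=e^{2\omega}(ds^2+dt^2)$:
\begin{itemize}
\item $\Delta\xi+2\xi=0$ in $\A$;
\item $\xi=0$ and $\abs{\nabla\xi}=b$ along $\gamma_0$, for a constant $b>0$;
\item $\xi$ and $\abs{\nabla\xi}$ are constant along $\gamma_a$.
\end{itemize}
\end{definition}

We fix a cylindrical solution throughout Sections \ref{sec3} and \ref{sec4}. By elliptic regularity, it is analytic in the interior of $\A$.

\subsection{The conserved energy}

Set $T=e^{-\omega}N_t$ and $n=e^{-\omega}N_s$, so that $(N,T,n)$ is an orthonormal frame of $\R^3$. Since $\meta{n_t}{N}=0$ and $\meta{n_t}{T}=e^{-2\omega}\meta{N_{st}}{N_t}=\omega_s$, we have
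\begin{equation}\label{frame}
N_t=pT,\qquad n_t=qT,\qquad T_t=-pN-qn,
\end{equation}
where $p=e^\omega$ and $q=\omega_s$.

\begin{lemma}\label{lemE}
The energy
\[
E=\int_{\gamma_s}\left(p^2+q^2-\omega_t^2\right)dt
\]
does not depend on $s$.
\end{lemma}

\begin{proof}
As $g$ has curvature one, $\omega_{ss}+\omega_{tt}+e^{2\omega}=0$. Therefore
\[
\partial_s\left(e^{2\omega}+\omega_s^2-\omega_t^2\right)=-2\omega_s\omega_{tt}-2\omega_t\omega_{st}=-2\,\partial_t(\omega_s\omega_t),
\]
and this integrates to zero on each circle.
\end{proof}

\subsection{The Hopf differential}

The tensor $H=\nabla^2\xi+\xi g$ is trace free. Its components are $H_{ss}=-H_{tt}$ and
\begin{equation}\label{H}
H_{tt}=\xi_{tt}+\omega_s\xi_s-\omega_t\xi_t+e^{2\omega}\xi,\qquad
H_{st}=\xi_{st}-\omega_t\xi_s-\omega_s\xi_t .
\end{equation}

\begin{lemma}\label{lemHopf}
We have $H_{st}\equiv0$ and $H_{tt}\equiv c$ for a constant $c$.
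\end{lemma}

\begin{proof}
Put $w=s+it$ and $\phi=\xi_{ww}-2\omega_w\xi_w=-\frac12(H_{tt}+iH_{st})$. From $\xi_{w\bar w}=-\frac12e^{2\omega}\xi$ and $\omega_{w\bar w}=-\frac14e^{2\omega}$ we get $\phi_{\bar w}=0$. On each boundary circle, $\xi_t=0$ and $e^{-\omega}\xi_s$ is constant, so $H_{st}=e^\omega(e^{-\omega}\xi_s)_t=0$ there. The harmonic function $\operatorname{Im}\phi$ thus vanishes on $\partial\A$, hence everywhere, and $\phi$ is a real constant.
\end{proof}

Viewing $\nabla\xi$ in $\R^3$ through $dN$, set $X=\nabla\xi+\xi N$. The derivative of $X$ along a tangent vector $v$ is $\nabla_v\nabla\xi+\xi v$, so
\begin{equation}\label{dX}
X_s=-c\,e^{-2\omega}N_s,\qquad X_t=c\,e^{-2\omega}N_t .
\end{equation}

\begin{lemma}\label{lemCrit}
If $\xi$ has infinitely many critical points, then:
\begin{itemize}
\item[(a)] $pq$ is a nonzero constant along $\gamma_0$;
\item[(b)] $\omega$ is constant along some circle $\gamma_{s_0}$.
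\end{itemize}
\end{lemma}

\begin{proof}
If $c=0$, then $X$ is a constant vector of length $b$, and the critical points lie in the finite set $N^{-1}(\pm X/b)$. Hence $c\neq0$. Along $\gamma_0$ we have $\xi=0$ and $\xi_s=\pm be^\omega$, so the equation $H_{tt}=c$ reads $\pm b\,pq=c$. This proves (a).

For (b) it is enough to find a circle $\gamma_{s_0}$ made of critical points. Indeed, on such a circle $\xi$ is constant, and $H_{tt}=c$ reads $e^{2\omega}\xi=c\neq0$.

If $\nabla\xi=0$ along $\gamma_a$, we are done. Otherwise $\partial\A$ contains no critical point, and the critical points accumulate at an interior point $(s_0,t_0)$. By Lemma \ref{lemHopf}, at every critical point
\[
\xi_{st}=0\qquad\text{and}\qquad \xi_{tt}-\xi_{ss}=2c\neq0 .
\]
Suppose that $\xi_{ss}(s_0,t_0)\neq0$. Near this point, $\{\xi_s=0\}$ is an analytic graph $s=\sigma(t)$. The zeros of $\xi_t$ accumulate on the graph, so the whole graph is critical, and then $\sigma'=-\xi_{st}/\xi_{ss}=0$. Thus $\nabla\xi$ vanishes on an arc of $\gamma_{s_0}$, and by analyticity on all of $\gamma_{s_0}$.

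In the remaining case $\xi_{tt}(s_0,t_0)\neq0$. The same argument, with $s$ and $t$ exchanged, shows that $\nabla\xi$ vanishes on the whole segment $t=t_0$. This is impossible, because that segment meets $\gamma_0$.
\end{proof}

\section{Energy estimates}\label{sec4}

\subsection{The estimate on the critical circle}

\begin{proposition}\label{propLower}
If $\omega$ is constant along some circle $\gamma_{s_0}$, then $E\geq2\pi$.
\end{proposition}

\begin{proof}
On $\gamma_{s_0}$, the vector $T$ is a constant multiple of $N_t$, so it has mean zero. By \eqref{frame} and Wirtinger's inequality,
\[
E=\int_{\gamma_{s_0}}\abs{T_t}^2dt\geq\int_{\gamma_{s_0}}\abs{T}^2dt=2\pi. \qedhere
\]
\end{proof}

\subsection{The estimate on the boundary}

We need a classical fact about spherical curves (cf.\ \cite{Fe}), and include a proof for completeness.

\begin{lemma}\label{lemConvex}
A smooth simple closed curve $\Gamma\subset\s^2$ with nowhere vanishing geodesic curvature meets each of its tangent great circles only at the point of tangency.
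\end{lemma}

\begin{proof}
Let $D$ be the closed disk bounded by $\Gamma$ into which the curvature vector points. A geodesic tangent to $\Gamma$ lies outside $D$ just before and just after the contact point. Fix $x\in\Gamma$. For $\theta\in(0,\pi)$, follow the geodesic that enters $D$ at $x$ with angle $\theta$ until it first returns to $\Gamma$, after a length $\rho(\theta)$. It arrives from inside $D$, hence transversally, so $\rho$ is continuous. Moreover, $\rho\to0$ as $\theta\to0$ or $\theta\to\pi$.

The set $\{\rho=\pi\}$ is closed. It is also open, by transversality, since all these geodesics reach $-x$ at length $\pi$. It is therefore empty, and $\rho<\pi$. So the return points lie in an open hemisphere bounded by the great circle tangent at $x$. They form a connected subset of the arc $\Gamma\setminus\{x\}$ that approaches both of its ends, so they fill this arc.
\end{proof}

\begin{proposition}\label{propUpper}
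Suppose that $pq$ is a nonzero constant along $\gamma_0$, and that $N$ or $n$ is injective on $\gamma_0$. Then
\[
E\leq2\pi-\frac23\int_{\gamma_0}\omega_t^2\,dt .
\]
\end{proposition}

\begin{proof}
We work on $\gamma_0$ and write a prime for $d/dt$. Thus $p'=\omega'p$ and $q'=-\omega'q$. With $V=p^2+q^2-\frac13\omega'^2$, the claim is that $\int_0^{2\pi}V\,dt\leq2\pi$.

By \eqref{frame}, the curves $N$ and $n$ are regular and have nowhere vanishing geodesic curvature. Their tangent great circles are $n^\perp$ and $N^\perp$ respectively. Lemma \ref{lemConvex}, applied to whichever curve is simple, shows that $\meta{N(t_1)}{n(t_2)}\neq0$ whenever $t_1\not\equiv t_2 \pmod{2\pi}$.

Fix $t_0$, and put $N_0=N(t_0)$ and $n_0=n(t_0)$. The functions
\[
y=\meta{N}{n_0},\qquad z=\meta{n}{N_0}
\]
have no zeros in $J=(t_0,t_0+2\pi)$. By \eqref{frame}, $y'=p\meta{T}{n_0}$ and $z'=q\meta{T}{N_0}$, and
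\begin{equation}\label{yz}
y''=\omega'y'-p^2y-pq\meta{n}{n_0},\qquad
z''=-\omega'z'-q^2z-pq\meta{N}{N_0}.
\end{equation}
In particular, $y$ and $z$ vanish to order exactly two at the ends of $J$. Expanding $\meta{n_0}{N_0}=0$ in the frame $(N,T,n)$ gives
\begin{equation}\label{orth}
y\meta{N}{N_0}+\frac{y'z'}{pq}+z\meta{n}{n_0}=0 .
\end{equation}
Let $u=y'/y$, $v=z'/z$ and $h=u+v$ on $J$. From \eqref{yz} and \eqref{orth},
\[
h'=\frac{y''}{y}+\frac{z''}{z}-u^2-v^2=\omega'(u-v)-p^2-q^2+uv-u^2-v^2 .
\]
Since $u^2+v^2-uv=\frac14h^2+\frac34(u-v)^2$, this is the Riccati inequality
\[
h'+\tfrac14h^2+V=-\tfrac34\left(u-v-\tfrac23\omega'\right)^2\leq0 .
\]
Multiplying by $f^2$, where $f=\sin\frac{t-t_0}{2}$, we obtain
\[
Vf^2\leq-(hf^2)'+2hff'-\tfrac14h^2f^2\leq-(hf^2)'+4f'^2 .
\]
At the ends of $J$, the function $h$ has simple poles and $f^2$ has double zeros, so $hf^2\to0$. Integration over $J$ yields
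\[
\int_0^{2\pi}V\sin^2\frac{t-t_0}{2}\,dt\leq\pi .
\]
Adding the cases $t_0=0$ and $t_0=\pi$ gives $\int_0^{2\pi}V\,dt\leq2\pi$.
\end{proof}

\section{Overdetermined solutions}\label{sec5}

\begin{proposition}\label{propCircle}
Let $(N,\xi)$ be a cylindrical solution with infinitely many critical points, and let $N$ or $n$ be injective on $\gamma_0$. Then $p$ and $q$ are constant along $\gamma_0$, and $N(\gamma_0)$ is a circle.
\end{proposition}

\begin{proof}
Lemma \ref{lemCrit} provides the hypotheses of Propositions \ref{propLower} and \ref{propUpper}, so
\[
2\pi\leq E\leq2\pi-\frac23\int_{\gamma_0}\omega_t^2\,dt .
\]
Hence $p=e^\omega$ is constant along $\gamma_0$. So is $q$, because $pq$ is constant. The curve $N(\gamma_0)$ then has constant geodesic curvature $\pm q/p$.
\end{proof}

\begin{theorem}\label{thmMain}
Let $(\Omega,\xi)$ solve \eqref{OEP}. Let $\U\subset\Omega$ be an annulus bounded by $\Gamma_1$ and by a second analytic Jordan curve, disjoint from $\Gamma_1$, along which $\xi$ and $\abs{\nabla\xi}$ are constant. If $\overline{\U}$ contains infinitely many critical points of $\xi$, then $(\Omega,\xi)$ is a model solution, up to a rotation.
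\end{theorem}

\begin{proof}
By the uniformization of annuli and Schwarz reflection, there is a conformal diffeomorphism $N:\A\to\overline{\U}$, for some $a>0$, with $N(\gamma_0)=\Gamma_1$. Then $(N,\xi\circ N)$ is a cylindrical solution, and Proposition \ref{propCircle} shows that $\Gamma_1$ is a circle.

Let $K$ be the Killing field of the rotations that preserve $\Gamma_1$. The analytic function $\eta=\meta{K}{\nabla\xi}$ solves $\Delta\eta+2\eta=0$. It has zero Cauchy data on $\Gamma_1$, because the Cauchy data of $\xi$ are constant there. By uniqueness in the Cauchy--Kovalevskaya theorem and analytic continuation, $\eta\equiv0$ in $\overline\Omega$.

Along $\partial\Omega$, the vector $\nabla\xi$ is normal and nonzero, so $K$ is tangent to $\partial\Omega$. Thus $\Omega$ and $\xi$ are rotationally symmetric. As $\Omega$ is connected and $k\geq2$, it is a band between two parallels, and Section \ref{sec2} applies.
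\end{proof}

\begin{proof}[Proof of Theorem A]
Take $\U=\Omega$ in Theorem \ref{thmMain}.
\end{proof}

\begin{corollary}\label{corMax}
Let $(\Omega,\xi)$ be a positive solution of \eqref{OEP}. Suppose that $\xi$ attains its maximum along a simple closed curve $\gamma$, and that a component of $\Omega\setminus\gamma$ is an annulus bounded by $\gamma$ and some $\Gamma_i$. Then $k=2$ and $(\Omega,\xi)$ is a model solution, up to a rotation.
\end{corollary}

\begin{proof}
At a point of $\gamma$ we have $\Delta\xi\neq0$. So, in conformal coordinates $(x_1,x_2)$, some $\xi_{x_jx_j}$ is nonzero, and $\gamma$ coincides locally with the regular analytic arc $\{\xi_{x_j}=0\}$. Hence $\gamma$ is analytic, and Theorem \ref{thmMain} applies to the annular component.
\end{proof}

\section{Geometric application}\label{sec6}

\begin{proof}[Proof of Theorem B]
Parametrize $\Sigma$ by a conformal harmonic immersion $X:\A\to\R^3$ that is injective on $\gamma_0$. Let $N$ be its Gauss map and $\xi=\meta{X}{N}$ its support function.

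By Joachimsthal's theorem, the boundary curves are lines of curvature. The Hopf differential of $X$ is therefore real along $\partial\A$, and so it is a constant multiple of $dw^2$, as in Lemma \ref{lemHopf}. The constant is nonzero because $\Sigma$ is not planar. Hence there are no umbilics, and $N$ is a conformal immersion.

Since $d\xi=\meta{X}{dN}$, we have $X=\nabla\xi+\xi N$ for the metric induced by $N$. Differentiating shows that the eigenvalues of $\nabla^2\xi+\xi g$ are the principal radii of curvature. Their sum is zero, so $\Delta\xi+2\xi=0$. On each boundary circle, the free boundary condition says that $\xi=0$ and that $\abs{\nabla\xi}=\abs X$ is a positive constant. Thus $(N,\xi)$ is a cylindrical solution. Along $\gamma_0$ we have $X=\pm b\,n$, so $n$ is injective there.

By Proposition \ref{propCircle}, the system \eqref{frame} has constant coefficients along $\gamma_0$. The frame therefore moves along $\gamma_0$ by a one-parameter group $\mathcal R_t$ of rotations about a line through the origin. On $\gamma_0$, both $X$ and $X_s$ are constant multiples of $n$, by \eqref{dX}. So for each $\theta$ the harmonic map
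\[
X(s,t+\theta)-\mathcal R_\theta X(s,t)
\]
has zero Cauchy data on $\gamma_0$, and it vanishes identically by Schwarz reflection. Hence $\Sigma$ is a non-planar minimal surface of revolution, that is, a piece of a catenoid.
\end{proof}

\begin{proof}[Proof of Corollary C]
Take the axis of the catenoid to be vertical. In terms of the height $r$ of its normal, the support function has the form \eqref{model}, and the boundary circles correspond to $r_\pm$. They lie on spheres of radii
\[
\abs{\nabla\xi}(r_\pm)=\frac{\abs\alpha}{\abs{r_\pm}\sqrt{1-r_\pm^2}} .
\]
These radii agree only if $r_-=-r_+$ or $r_+^2+r_-^2=1$. By \eqref{zeros},
\[
\arctanh r_++\arctanh\abs{r_-}=\frac1{\abs{r_-}}+\frac1{r_+}.
\]
Since $\arctanh x<1/\sqrt{1-x^2}$ on $(0,1)$, this excludes $r_+^2+r_-^2=1$. So $r_-=-r_+$, which gives $\beta=0$. The catenoid is then centered at the origin and meets the unit sphere orthogonally, so it is the critical one.
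\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM} V. Agostiniani, S. Borghini and L. Mazzieri, \emph{On the Serrin problem for ring-shaped domains}, arXiv:2109.11255.

\bibitem{CG} O. Chodosh and M. Gianocca, preprint (2026), as described in the introduction of \cite{PZ}.

\bibitem{EM1} J. M. Espinar and D. A. Mar\'in, \emph{An overdetermined eigenvalue problem and the critical catenoid conjecture}, J. Eur. Math. Soc. (2026), DOI 10.4171/JEMS/1783. Statement numbers refer to arXiv:2310.06705.

\bibitem{EM2} J. M. Espinar and D. A. Mar\'in, \emph{Extremal domains in $\s^2$: geometric and analytic methods}, arXiv:2410.23777.

\bibitem{Fe} W. Fenchel, \emph{\"Uber Kr\"ummung und Windung geschlossener Raumkurven}, Math. Ann. 101 (1929), 238--252.

\bibitem{FS} A. Fraser and R. Schoen, \emph{Sharp eigenvalue bounds and minimal surfaces in the ball}, Invent. Math. 203 (2016), 823--890.

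\bibitem{Hi} R. Hildebrand, \emph{Natural parameterizations of closed projective plane curves}, arXiv:1810.06675.

\bibitem{KN} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977), 373--391.

\bibitem{LY} J. Lee and E. Yeon, \emph{A new approach to the Fraser--Li conjecture with the Weierstrass representation formula}, arXiv:2009.09625.

\bibitem{Ni} J. C. C. Nitsche, \emph{Stationary partitioning of convex bodies}, Arch. Rational Mech. Anal. 89 (1985), 1--19.

\bibitem{PZ} D. Parise and J. J. Zhu, \emph{Uniqueness of free boundary minimal annuli}, arXiv:2609.17512.

\bibitem{Sc} R. E. Schwartz, \emph{On the integral curve of a linear third order O.D.E.}, J. Differential Equations 135 (1997), 183--191.

\bibitem{Se} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. 43 (1971), 304--318.

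\bibitem{So1} R. Souam, \emph{Schiffer's problem and an isoperimetric inequality for the first buckling eigenvalue of domains on $\s^2$}, Ann. Global Anal. Geom. 27 (2005), 341--354.

\bibitem{So2} R. Souam, \emph{Remarks on the critical catenoid and an overdetermined eigenvalue problem in $\s^2$}, arXiv:2610.06386.

\bibitem{Ta} S. Tabachnikov, \emph{Variations on R. Schwartz's inequality for the Schwarzian derivative}, arXiv:1006.1339.

\bibitem{We} H. F. Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. 43 (1971), 319--320.

\end{thebibliography}

\end{document}
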